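\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Ind}{\mathbb I}
\newcommand{\W}{\mathbb W}
\newcommand{\U}{\mathbb U}
\newcommand{\ul}{\underline}
\newcommand{\fcfm}{\textnormal{\textsc{fcfm}}}
\newcommand{\stab}{\textnormal{\textsc{stab}}}
\newcommand{\ncond}{\textnormal{\textsc{Ncond}}}

\begin{document}

\title[First Come, First Matched on multigraphs]
{The product form for stochastic matching on multigraphs, by an injection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Begeot, Marcovici, Moyal and Rahme determined the stability region and the
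stationary probability of the stochastic matching model on a multigraph under
the policy `First Come, First Matched'. We give a short, self-contained proof
of their theorem, which reduces to the fact that a swap of two letters in a
word can be undone. It uses no time reversal, and no balance equation has to
be computed.
\end{abstract}

\maketitle

\section{Introduction}

In a stochastic matching model, items of random classes wait in a buffer until
they can leave with a compatible partner. The bipartite model, in which
customers and servers arrive in pairs, goes back to \cite{CKW09,AW12}. The
general model of \cite{MM16} has single arrivals and an arbitrary
compatibility graph. For that model, it is shown in \cite{MBM21} that the
policy `First Come, First Matched' (\fcfm) has the largest possible stability
region and a stationary probability of product form. Begeot, Marcovici, Moyal
and Rahme \cite[Theorem~1]{BMMR21} extended both statements to multigraphs,
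where self-loops allow two items of the same class to be matched. Their
theorem is the subject of this paper.

Two routes to this result are known. The one taken in \cite{MBM21,BMMR21}
adapts the dynamic reversibility of \cite{ABMW18}. One constructs a backward
and a forward auxiliary chain, describes the states that each can reach,
proves an identity between their transition kernels, and projects onto the
buffer. The necessity of the stability condition is obtained separately. The
second route, the simplest earlier one that we know of, is due to Comte
\cite{Com22}; see also \cite{GR20}. She identifies the model with an
order-independent loss queue \cite{BK96}, and notes that this remains true
with self-loops. The product form is then checked against two families of
partial balance equations. The substantial family involves a sum over all the
positions from which an item may have left, and is established by induction on
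the length of the buffer, as in \cite{BKK95}.

The proof below needs neither the reversal nor this calculation. Underline
some letters of a word, subject to one rule: an underlined letter has no
compatible letter to its right. The underlined letters represent the buffer,
and summing over the other letters gives the product form $\pi$. An incoming
item is either appended and underlined, or swapped with its match, which moves
to the end of the word. This step can be undone, and therefore $\pi P\le\pi$,
where $P$ is the transition matrix. Since $P$ preserves mass, the inequality
is enough. It yields the stationary probability and both directions of the
stability criterion.

Several ingredients are borrowed. Swapping matched items is the exchange
transformation of \cite{ABMW18}. Our words are the states of the backward
chain of \cite{MBM21,BMMR21}, padded on the left to a fixed length, and the
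geometric sums in Lemmas~\ref{lem:weight} and~\ref{lem:mass} have counterparts
in \cite{BMMR21}. The facts about subinvariant measures in
Section~\ref{sec:conclude} are classical. The contribution is
Lemma~\ref{lem:inj}: on words of fixed length, the injectivity of a single
step replaces the whole reversibility argument. One never has to find the
predecessors of a state, or to know which words can be reached.

Sections~\ref{sec:prelim} and~\ref{sec:model} fix the notation and the model.
The results are stated in Section~\ref{sec:results} and illustrated in
Section~\ref{sec:example}. Section~\ref{sec:proof} contains the entire proof.

\section{Preliminary}\label{sec:prelim}

\subsection*{Words}
We write $A^*$ for the set of finite words over an alphabet $A$, including the
empty word $\varepsilon$. Juxtaposition denotes concatenation.

\subsection*{Multigraphs}
A multigraph $G=(\V,\E)$ is a non-empty finite set $\V$ with a symmetric
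relation $\E\subset\V\times\V$. Nodes $a$ and $b$ are \emph{neighbors} if
$(a,b)\in\E$, and $\E(U)$ is the set of nodes having a neighbor in
$U\subset\V$. Let $\V_1$ be the set of nodes with a self-loop, that is, which
are their own neighbors, and let $\V_2=\V\setminus\V_1$. Erasing the
self-loops gives a graph $\check G$.

A non-empty set $\I\subset\V$ is \emph{independent} in $G$ if
$\I\cap\E(\I)=\emptyset$. The independent sets of $G$ and of $\check G$ form
the families $\Ind(G)$ and $\Ind(\check G)$. Thus $\Ind(G)$ consists of the
members of $\Ind(\check G)$ that are contained in $\V_2$.

Our only assumption on $G$ is that every node has a neighbor. This covers the
connected multigraphs with at least two nodes considered in \cite{BMMR21}.

\subsection*{Markov chains}
We use one result without proof \cite[Chapter~3, Theorem~3.1]{Bre99}:
\begin{itemize}
\item[(S)] An irreducible Markov chain on a countable set is positive
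recurrent if and only if it has a stationary probability. This probability is
then unique, and positive at every state.
\end{itemize}

\section{The model}\label{sec:model}

Let $\mu$ be a probability with full support on $\V$. The classes
$V_1,V_2,\dots$ of the incoming items are independent with law $\mu$. The
state of the buffer is the word formed by the classes of the waiting items,
oldest first. It belongs to
\[
\W=\{w_1\dots w_q\in\V^*:\ (w_k,w_l)\notin\E\text{ for all }k<l\}.
\]
Under \fcfm, an arrival of class $v$ turns $w$ into the word $w\odot v$
defined as follows. If no letter of $w$ is a neighbor of $v$, then
$w\odot v=wv$. Otherwise, $w\odot v$ is $w$ with the leftmost neighbor of $v$
deleted. The buffer content $W_{n+1}=W_n\odot V_{n+1}$ is a Markov chain on
$\W$, with transition matrix
\[
P(w,w')=\mu(\{v\in\V: w\odot v=w'\}).
\]
This chain is irreducible. The arrivals $w_1,\dots,w_q$ lead from
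$\varepsilon$ to $w=w_1\dots w_q\in\W$, and the arrival of a neighbor of the
first letter shortens any non-empty state. The \emph{stability region}
$\stab(G,\fcfm)$ is the set of those $\mu$ for which the chain is positive
recurrent.

\section{Main results}\label{sec:results}

Let $\ncond(G)$ be the set of probabilities $\mu$ with full support on $\V$
such that
\[
\mu(\I)<\mu(\E(\I))\quad\text{for all }\I\in\Ind(G).
\]
For any $\mu$ with full support, define a measure $\pi$ on $\W$ by
$\pi(\varepsilon)=1$ and
\begin{equation}\label{eq:pi}
\pi(w_1\dots w_q)=\prod_{l=1}^q\frac{\mu(w_l)}{\mu(\E(\{w_1,\dots,w_l\}))}.
\end{equation}

\begin{theorem}[{\cite[Theorem~1]{BMMR21}}]\label{thm:main}
We have $\stab(G,\fcfm)=\ncond(G)$. For $\mu\in\ncond(G)$, the unique
stationary probability of $(W_n)$ is $\Pi_W=\alpha\pi$, where
\begin{equation}\label{eq:alpha}
\alpha^{-1}=1+\sum_{\I\in\Ind(\check G)}\ \sum_{(e_1,\dots,e_{|\I|})}\
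\prod_{i=1}^{|\I|}\frac{\mu(e_i)}{\mu(\E(\I_i))-\mu(\I_i\cap\V_2)}.
\end{equation}
Here the inner sum runs over all orderings of $\I$, and
$\I_i=\{e_1,\dots,e_i\}$.
\end{theorem}

The statement in \cite{BMMR21} assumes that $G$ is not a bipartite graph. This
only excludes a case in which both sets are empty. As a by-product, the proof
expresses $\alpha$ directly in terms of the arrivals.

\begin{proposition}\label{prop:N}
Let $N$ be the number of indices $i\ge1$ such that
$V_i\notin\E(\{V_1,\dots,V_{i-1}\})$. The chain $(W_n)$ is positive recurrent
if and only if $\mathbb E[2^N]<\infty$, and in that case
$\alpha^{-1}=\mathbb E[2^N]$.
\end{proposition}

\section{An example}\label{sec:example}

Let $G$ be the path on the nodes $1,2,3$, in this order, with a self-loop at
$3$, as in \cite[Example~3]{BMMR21}. Then $\Ind(G)=\{\{1\},\{2\}\}$, so the
model is stable exactly when $\mu(1)<\mu(2)<1/2$. The orderings in
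\eqref{eq:alpha} are $(1)$, $(2)$, $(3)$, $(1,3)$ and $(3,1)$. For
$\mu=(1/5,2/5,2/5)$ they give
\[
\alpha^{-1}=1+1+2+\tfrac12+\tfrac23+\tfrac16=\tfrac{16}3.
\]

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix any $\mu$ with full support. We do not assume that $\mu\in\ncond(G)$.

\subsection{Marked words}

\begin{definition}
A \emph{marked word} is a word over $\V$ in which some letters, possibly none,
are underlined, in such a way that no underlined letter has a neighbor
(underlined or not) anywhere to its right.
\end{definition}

Let $\U_n$ be the set of marked words of length $n$. The underlined letters of
$x\in\U_n$ spell a word $u(x)\in\W$. The \emph{weight} of $x$ is
$\mu(x)=\mu(x_1)\cdots\mu(x_n)$, regardless of the underlining. For $w\in\W$,
let $\pi_n(w)$ be the total weight of the words $x\in\U_n$ with $u(x)=w$.

\begin{lemma}\label{lem:weight}
For every $w\in\W$, the sequence $\pi_n(w)$ increases to $\pi(w)$.
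\end{lemma}

\begin{proof}
Write $w=w_1\dots w_q$ and $r_l=\mu(\E(\{w_1,\dots,w_l\}))>0$. The marked
words with $u(x)=w$ are the words $y^0\,\ul{w_1}\,y^1\cdots\ul{w_q}\,y^q$,
where $y^0\in\V^*$ is arbitrary and, for $l\ge1$, the word $y^l\in\V^*$ has no
letter in $\E(\{w_1,\dots,w_l\})$. For a given length $k$, the choices of
$y^0$ have total weight $1$, and those of $y^l$ have total weight $(1-r_l)^k$.
Hence
\[
\pi_n(w)=\sum_{k_1+\dots+k_q\le n-q}\ \prod_{l=1}^q\mu(w_l)(1-r_l)^{k_l}
\ \nearrow\ \prod_{l=1}^q\frac{\mu(w_l)}{r_l}.\qedhere
\]
\end{proof}

\subsection{An arrival can be undone}

For $x\in\U_n$ and $v\in\V$, define $x*v$ as follows.
\begin{itemize}
\item[(a)] If no underlined letter of $x$ is a neighbor of $v$, then
$x*v=x\,\ul v$.
\item[(b)] Otherwise, write $x=y\,\ul a\,z$, where $\ul a$ is the leftmost
underlined neighbor of $v$, and set $x*v=y\,v\,z\,a$. The words $y$ and $z$
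keep their underlining.
\end{itemize}
For instance, on the multigraph of Section~\ref{sec:example} we have
$(2\,\ul1\,3\,\ul3\,\ul1)*2=2\,2\,3\,\ul3\,\ul1\,1$. By construction,
\begin{equation}\label{eq:lift}
u(x*v)=u(x)\odot v\qquad\text{and}\qquad\mu(x*v)=\mu(x)\mu(v).
\end{equation}

\begin{lemma}\label{lem:inj}
The map $(x,v)\mapsto x*v$ is an injection from $\U_n\times\V$ into
$\U_{n+1}$. Consequently, $\pi P\le\pi$.
\end{lemma}

\begin{proof}
In case (a), $x*v$ is clearly a marked word. In case (b), the underlined
letters of $y$ gain only $v$ on their right, and they are not neighbors of $v$
by the choice of $a$. Those of $z$ gain only $a$, and no letter of $z$ is a
neighbor of $a$, because $a$ was underlined in $x$. So $x*v\in\U_{n+1}$.

To recover $(x,v)$ from $x*v$, look at the last letter. If it is underlined,
we are in case (a): this letter is $v$ and the rest is $x$. If not, we are in
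case (b) and this letter is $a$. As $z$ contains no neighbor of $a$, the
letter $v$ is the rightmost neighbor of $a$ among the first $n$ letters. This
determines $y$, $v$ and $z$, and proves injectivity.

By \eqref{eq:lift} and injectivity, for every $w\in\W$,
\[
(\pi_nP)(w)=\sum_{\substack{(x,v)\in\U_n\times\V\\ u(x*v)=w}}\mu(x*v)
\ \le\ \pi_{n+1}(w).
\]
Let $n\to\infty$, using Lemma~\ref{lem:weight} and monotone convergence.
\end{proof}

\subsection{The total mass}

\begin{lemma}\label{lem:mass}
The mass $\pi(\W)$ is finite if and only if $\mu\in\ncond(G)$. It then equals
the right-hand side of \eqref{eq:alpha}.
\end{lemma}

\begin{proof}
For $\I\in\Ind(\check G)$, put $\rho(\I)=\mu(\I\cap\V_2)/\mu(\E(\I))$. Listing
the distinct letters of a non-empty word of $\W$ by first occurrence gives an
ordering $(e_1,\dots,e_k)$ of a set in $\Ind(\check G)$. Only letters of
$\V_2$ can be repeated, so the words of $\W$ with this list are exactly the
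words
\[
e_1z^1\cdots e_kz^k,\qquad z^i\in(\I_i\cap\V_2)^*,\quad
\I_i=\{e_1,\dots,e_i\}.
\]
Each letter $b$ of $e_iz^i$ contributes the factor $\mu(b)/\mu(\E(\I_i))$ to
\eqref{eq:pi}. These words therefore have total mass
\[
\prod_{i=1}^k\Bigl(\frac{\mu(e_i)}{\mu(\E(\I_i))}
\sum_{j\ge0}\rho(\I_i)^j\Bigr).
\]
There are finitely many lists. Hence $\pi(\W)$ is finite if and only if
$\rho<1$ on $\Ind(\check G)$, and summing the geometric series then gives
\eqref{eq:alpha}.

Finally, $\ncond(G)$ is the condition that $\rho<1$ on $\Ind(G)$. This is
equivalent to $\rho<1$ on $\Ind(\check G)$. Indeed, for $\I\in\Ind(\check G)$,
either $\I\cap\V_2$ is empty and $\rho(\I)=0$, or $\I\cap\V_2\in\Ind(G)$ and
$\rho(\I)\le\rho(\I\cap\V_2)$.
\end{proof}

\subsection{Concluding the proof}\label{sec:conclude}

A finite measure $m$ with $mP\le m$ is invariant, because $mP$ and $m$ have
the same total mass.

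Suppose that $\mu\in\ncond(G)$. By Lemmas~\ref{lem:inj} and~\ref{lem:mass},
this observation applies to $\pi$, so $\alpha\pi$ is a stationary probability.
By (S), the chain is positive recurrent and has no other stationary
probability.

Conversely, suppose that the chain is positive recurrent. By (S), it has a
finite invariant measure $\nu>0$ with $\nu(\varepsilon)=1$, and only one. The
measure $m=\min(\pi,2\nu)$ is finite, and $mP\le\min(\pi P,2\nu P)\le m$. So
$m$ is invariant, and $m(\varepsilon)=1$ gives $m=\nu$. As $\nu<2\nu$ at every
state, this forces $\pi=\nu$. Thus $\pi(\W)<\infty$, and $\mu\in\ncond(G)$ by
Lemma~\ref{lem:mass}. \qed

\subsection{Observation on the normalizing constant}

\begin{proof}[Proof of Proposition \ref{prop:N}]
In the word $V_nV_{n-1}\dots V_1$, the letter $V_i$ may be underlined if and
only if $V_i\notin\E(\{V_1,\dots,V_{i-1}\})$, whichever other letters are
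underlined. If $N_n$ is the number of such indices $i\le n$, the word has
$2^{N_n}$ markings, so $\pi_n(\W)=\mathbb E[2^{N_n}]$. Monotone convergence
gives $\pi(\W)=\mathbb E[2^N]$, and the result follows from
Lemma~\ref{lem:mass} and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
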